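\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\renewcommand{\theenumi}{\alph{enumi}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\stmod}{\underline{mod}}
\DeclareMathOperator{\sthom}{\underline{Hom}}
\renewcommand{\mod}{\mathop{\rm mod}\nolimits}
\renewcommand{\L}{\Lambda}
\newcommand{\hL}{\widehat{\Lambda}}
\newcommand{\dml}{\mathcal{D}^{\mathrm b}(\Lambda)}
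\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\op}{\mathrm{op}}

\title[Coverings and $d$-representation-finite algebras]{Galois coverings and $d$-representation-finite self-injective algebras over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Darp\"o and Iyama characterized the $d$-representation-finite orbit algebras of the repetitive category of an algebra of finite global dimension over an algebraically closed field. We remove the assumptions on the field and on the global dimension. The underlying correspondence of $d$-cluster-tilting subcategories was known for free abelian Galois groups. We determine exactly for which fields $k$ and torsion-free groups $G$ it holds for all $d$: every non-trivial finitely generated subgroup of $G$ must have a non-zero homomorphism to $(k,+)$. For all other torsion-free groups, spherical twists on homology $3$-spheres give counterexamples for every $d\ge4$.

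We also show that the rigid modules of a $d$-representation-finite self-injective algebra have a common period. Hence a non-semisimple self-injective algebra is $d$-representation-finite for only finitely many $d$, which proves the self-injective case of a conjecture of Darp\"o and Iyama.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Covering theory is a basic tool in the study of representation-finite algebras. Gabriel \cite{gabriel2} showed that local representation-finiteness passes between a category and its orbit categories, and Riedtmann's classification (see \cite{riedtmann}) leads to a description of the standard representation-finite self-injective algebras as orbit algebras of repetitive categories. In higher Auslander--Reiten theory \cite{iyama07}, the part of the representation-finite algebras is played by the \emph{$d$-representation-finite} ones, which possess a $d$-cluster-tilting module. Darp\"o and Iyama carried both results into this setting.

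\begin{thm}[{\cite[Theorem~2.3, Corollary~2.15]{DI}}]\label{DIthm}
Let $k$ be an algebraically closed field.
\begin{enumerate}
\item Let $\L$ be a basic finite-dimensional $k$-algebra of finite global dimension, and $\phi$ an admissible automorphism of its repetitive category $\hL$. Then $\hL/\phi$ is $d$-representation-finite if and only if $\dml$ has a locally bounded $\phi$-equivariant $d$-cluster-tilting subcategory.
\item If a free abelian group $G$ of finite rank acts admissibly on a locally bounded category $\C$, then push-down is a bijection from the locally bounded $G$-equivariant $d$-cluster-tilting subcategories of $\mod\C$ to the locally bounded $d$-cluster-tilting subcategories of $\mod(\C/G)$.
\end{enumerate}
\end{thm}

Over other fields they obtained the `if' part of (a) and injectivity in (b). Surjectivity amounts to lifting certain rigid modules to the covering, or equivalently to grading them. For $G=\Z$ and $k$ algebraically closed, rigid modules are gradable by a theorem of Amiot and Oppermann \cite[Corollary~4.5]{AO}, and this is the source of both restrictions in (b). Paquette, Prasad and Wehlau \cite[Theorem~D]{PPW} have since proved gradability for finitely generated free groups, again over algebraically closed fields. The covering theorems of \cite{AHSV} for precluster tilting subcategories assume that the modules in question lift.

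Our aim is to find the exact range of Theorem~\ref{DIthm}. We prove (a) for every field and every $\L$, with finiteness of the global dimension as part of the conclusion (Theorem~\ref{main}). We prove that (b) holds for all $d$ and a torsion-free group $G$ \emph{if and only if} $G$ is locally $k$-indicable (Theorem~\ref{covering}). In characteristic zero these are the locally indicable groups, among which are all free groups and all torsion-free nilpotent groups. The answer depends on the characteristic: for the Hantzsche--Wendt group, the correspondence holds for all $d$ only in characteristic two.

A further question is which values of $d$ can occur. By \cite[Conjecture~6.2]{DI}, a given algebra (necessarily taken non-semisimple) should be $d$-representation-finite for only finitely many $d$. Bin, Han and Hu \cite{BHH} recently determined the possible $d$ for representation-finite self-injective algebras over algebraically closed fields. We prove the conjecture for all self-injective algebras over all fields (Corollary~\ref{finitelymany}). This includes the algebras that are not orbit algebras of repetitive categories, whose existence was shown by Kringeland \cite{Kr}.

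Several ideas in the proofs come from elsewhere. Grading a rigid module by the eigenspaces of a connection is known for $G=\Z$ in characteristic zero; see Keller--Murfet--Van den Bergh \cite{KMV} and the result of Crawley-Boevey quoted in \cite{PPW}. Our way of iterating this step is modelled on Howie's towers of $2$-complexes \cite{Ho,HS}. The bound on $d$ starts from the complexity theorem of Erdmann and Holm \cite{EH}, and uses open orbits as in Dugas \cite{Du}.

Section~\ref{results} states the results and fixes notation. The positive statements are proved in Section~\ref{proofs}, and the counterexamples are constructed in Section~\ref{examples}. Section~\ref{open} lists what we have not been able to settle. In particular, local boundedness remains a hypothesis, and the finiteness conjecture is not proved for all algebras.

\section{Our results}\label{results}

Throughout, $k$ is an arbitrary field and $d$ a positive integer. A functorially finite subcategory $\U$ of an abelian or triangulated category is \emph{$d$-cluster-tilting} if
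\[
\U=\{X\mid\Ext^i(\U,X)=0\text{ for }0<i<d\}=\{X\mid\Ext^i(X,\U)=0\text{ for }0<i<d\}.
\]
A module $M$ is \emph{$d$-cluster-tilting} if $\add M$ is, and \emph{rigid} if $\Ext^1(M,M)=0$. No bound on the global dimension is included in the term $d$-representation-finite. Other terminology is recalled in Section~\ref{notation}.

\subsection{Orbit algebras of repetitive categories}

\begin{thm}\label{main}
Let $\L$ be a basic finite-dimensional algebra over any field, and $\phi$ an admissible automorphism of $\hL$.
\begin{enumerate}
\item The locally bounded $\phi$-equivariant $d$-cluster-tilting subcategories $\U$ of $\stmod\hL$ are in bijection with the isomorphism classes of basic $d$-cluster-tilting $(\hL/\phi)$-modules, by
\[\U\longmapsto(\hL/\phi)\oplus\bigoplus_{X\in(\ind\U)/\phi}F_*(X).\]
\item The algebra $\hL/\phi$ is $d$-representation-finite if and only if $\gldim\L<\infty$ and $\dml$ has a locally bounded $\phi$-equivariant $d$-cluster-tilting subcategory. In this case, every block of $\L$ is twisted fractionally Calabi--Yau.
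\end{enumerate}
\end{thm}

When $\L/\rad\L$ is separable, the necessity of finite global dimension and of the Calabi--Yau property follows from \cite{EH} and a theorem of Chan, Darp\"o, Iyama and Marczinzik \cite[Theorem~1.4]{CDIM}. Here we deduce it, without separability, from the next result.

\subsection{The possible values of $d$}

\begin{thm}\label{period}
Let $A$ be a finite-dimensional self-injective algebra over any field. Assume that $\dim_k\Omega^n(A/\rad A)$ does not tend to infinity with $n$; this holds if $A$ is $d$-representation-finite for some $d$. Then there is an integer $N\ge1$ such that
\[\Omega^NX\simeq X\quad\text{in }\stmod A\]
for every rigid $X\in\mod A$.
\end{thm}

Over an algebraically closed field, Dugas \cite[Theorem~1]{Du} proved that a module of complexity one with an open orbit is periodic. This applies to each simple or rigid module separately. What we need is a period independent of $X$. For algebraically closed $k$, one could also extract such a period from \cite{Du} and the twisted periodicity theorem of \cite{GSS}. Our proof does not use twisted periodicity, and so it also covers inseparable algebras.

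\begin{cor}\label{finitelymany}
Let $A$ be a non-semisimple finite-dimensional algebra that is self-injective, or satisfies $\Ext^i_A(DA,A)\ne0$ for some $i>0$. Then $A$ is $d$-representation-finite for only finitely many $d$.

More precisely, if $A$ is self-injective and $d$-representation-finite, and $N$ is as in Theorem~\ref{period}, then $d\le N$. If moreover $A$ is symmetric and $d\ge2$, then $d+1$ divides $N$.
\end{cor}

\subsection{Galois coverings and $d$-cluster-tilting}

\begin{dfn}
A group $G$ is \emph{locally $k$-indicable} if every non-trivial finitely generated subgroup $H$ of $G$ has a non-zero homomorphism to the additive group of $k$.

We say that $G$ has the \emph{$d$-covering property over $k$} if, for every admissible action of $G$ on a locally bounded $k$-linear Krull--Schmidt category $\C$, the map $\U\mapsto F_*(\U)$ is a bijection from the locally bounded $G$-equivariant $d$-cluster-tilting subcategories of $\mod\C$ to the locally bounded $d$-cluster-tilting subcategories of $\mod(\C/G)$.
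\end{dfn}

The first condition says that each such $H$ maps onto $\Z$ if $\operatorname{char}k=0$, and onto $\Z/p\Z$ if $\operatorname{char}k=p>0$; compare \cite{HS}. As usual in covering theory, we consider torsion-free groups, for which push-down preserves indecomposability.

\begin{thm}\label{covering}
For a field $k$ and a torsion-free group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ is locally $k$-indicable.
\item Every finite-dimensional rigid module over a finitely generated $G$-graded $k$-algebra is gradable.
\item $G$ has the $d$-covering property over $k$ for every $d\ge1$.
\item $G$ has the $d$-covering property over $k$ for some $d\ge4$.
\end{enumerate}
\end{thm}

\subsection{Notation}\label{notation}

Modules are right modules, and $D=\Hom_k(-,k)$. Subcategories are full and closed under isomorphisms, finite sums and summands. For a Krull--Schmidt category $\C$, we write $\ind\C$ for a set of representatives of the indecomposable objects. The category is \emph{locally bounded} if $\bigoplus_{y\in\ind\C}(\Hom(x,y)\oplus\Hom(y,x))$ is finite-dimensional for all $x$. In that case, $\mod\C$ denotes the category of finite-dimensional $\C$-modules.

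Group actions are by $k$-linear automorphisms. An action of $G$ on $\C$ is \emph{admissible} if $gx\not\simeq x$ for $x\in\ind\C$ and $g\ne1$. An automorphism is admissible if the corresponding action of $\Z$ is. We write $g_*$ for the induced action on modules, and call a subcategory \emph{equivariant} if it is stable under this action. The orbit category $\C/G$ has morphism spaces $\bigoplus_g\Hom_\C(x,gy)$, and $F_*:\mod\C\to\mod(\C/G)$ is the push-down functor.

A module $V$ over a $G$-graded algebra $A$ is \emph{gradable} if it has a decomposition $V=\bigoplus_hV_h$ with $V_hA_g\subset V_{hg}$. Coverings can be expressed in these terms. Let $S$ be a set of representatives of the $G$-orbits in $\ind\C$, and
\begin{equation}\label{gradedalg}
B=\bigoplus_{x,y\in S}\bigoplus_{g\in G}\Hom_\C(x,gy),
\end{equation}
with the composition of $\C/G$ as product and $\Hom_\C(x,gy)$ in degree $g^{-1}$. This is a $G$-graded algebra with enough idempotents. The category $\mod(\C/G)$ is that of finite-dimensional unital $B$-modules, $\mod\C$ is that of the graded ones, and $F_*$ forgets the grading.

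The trivial extension $T(\L)=\L\oplus D\L$ is $\Z$-graded with $D\L$ in degree one, and $\hL=\proj^\Z T(\L)$. Its Nakayama automorphism $\widehat\nu$ is the degree shift. We view $\L$-modules as $\hL$-modules in degree zero. The degree zero part of a minimal projective $\hL$-resolution of a $\L$-module is a projective $\L$-resolution, so
\begin{equation}\label{convex}
\Ext^i_{\hL}(X,Y)\simeq\Ext^i_\L(X,Y)\qquad(X,Y\in\mod\L,\ i\ge0).
\end{equation}
If $\gldim\L<\infty$, then Happel's equivalence $\dml\simeq\stmod\hL$ \cite{happel} extends the identity on $\mod\L$, and takes $\nu[1]$ to $\widehat\nu_*$, where $\nu=-\otimes^{\mathbb L}_\L D\L$. A basic algebra $\L$ of finite global dimension is \emph{twisted fractionally Calabi--Yau} precisely when $\nu^a\L\simeq\L[b]$ for some integers $a>0$ and $b$ \cite[Proposition~4.3]{HI}.

\section{Proofs of our results}\label{proofs}

\subsection{Lemmata}

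We quote the following facts from \cite[Lemmas~3.1, 3.5, 3.6, Theorem~2.14(a), Proposition~3.9]{DI}, where they are proved over arbitrary fields.

\begin{prop}\label{known}
Let a torsion-free group $G$ act admissibly on a locally bounded Krull--Schmidt category $\C$.
\begin{enumerate}
\item The functor $F_*$ is exact and preserves projectives, and every projective $(\C/G)$-module is the push-down of a projective. For $i\ge0$, we have $\Ext^i(F_*X,F_*Y)\simeq\bigoplus_g\Ext^i(X,g_*Y)$.
\item The functor $F_*$ preserves indecomposability. For indecomposable $X$ and $Y$, we have $F_*X\simeq F_*Y$ if and only if $Y\simeq g_*X$ for some $g$, and this $g$ is unique.
\item An equivariant subcategory $\U$ of $\mod\C$ is locally bounded if and only if $F_*(\U)$ is.
\item A subcategory of $\mod\C$ containing the projectives is locally bounded if and only if each $x\in\ind\C$ lies in the support of only finitely many of its indecomposables, if and only if its image in $\stmod\C$ is locally bounded and contravariantly finite. It is then functorially finite.
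\item If $\U$ is equivariant and $F_*(\U)$ is functorially finite, then $\U$ is $d$-cluster-tilting if and only if $F_*(\U)$ is.
\item If $\U$ is $d$-cluster-tilting in $\mod\C$, then every module has a finite resolution by objects of $\U$.
\end{enumerate}
\end{prop}

Parts (d) and (f) do not involve $G$, and apply equally to $\C/G$. We also recall that, for self-injective $\C$, the $d$-cluster-tilting subcategories of $\mod\C$ and of $\stmod\C$ correspond bijectively.

\begin{lma}\label{reduction}
In the setting of Proposition~\ref{known}, the map $\U\mapsto F_*(\U)$ is a bijection from the locally bounded equivariant $d$-cluster-tilting subcategories of $\mod\C$ to those locally bounded $d$-cluster-tilting subcategories of $\mod(\C/G)$ that lie in the essential image of $F_*$. For $d=1$, the last condition is automatic.
\end{lma}

\begin{proof}
All references are to Proposition~\ref{known}. Given $\U$, the subcategory $F_*(\U)$ is locally bounded by (c), functorially finite by (d), and thus $d$-cluster-tilting by (e). By (b), $\U=F_*^{-1}(F_*(\U))$. Conversely, if $\V$ lies in the essential image, then $\U=F_*^{-1}(\V)$ is equivariant and $F_*(\U)=\V$, so (c) and (e) apply.

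Let $d=1$, and suppose that $\mod(\C/G)$ is locally bounded. Then so is its subcategory $F_*(\mod\C)$, and hence so is $\mod\C$. By the first part, $F_*(\mod\C)$ is $1$-cluster-tilting, that is, equal to $\mod(\C/G)$.
\end{proof}

The next lemma is standard.

\begin{lma}\label{summand}
If $G$ is torsion-free and $A$ is a $G$-graded algebra, then every direct summand of a finite-dimensional gradable $A$-module is gradable.
\end{lma}

\begin{proof}
By the Krull--Schmidt theorem, it is enough to show that a finite-dimensional indecomposable graded module $W$ is indecomposable as an ungraded module. The algebra $\E=\End_A(W)$ is $G$-graded by $\E_g=\{f\mid f(W_h)\subset W_{gh}\text{ for all }h\}$, and $\E_1$ is local. For $g\ne1$, the elements of $\E_g$ are nilpotent, because $g$ has infinite order and $W$ has finite support. Thus $I=\rad\E_1\oplus\bigoplus_{g\ne1}\E_g$ is the span of the homogeneous non-units. It is an ideal spanned by nilpotent elements, and hence nilpotent by Wedderburn's theorem. As $\E/I$ is a division ring, $\E$ is local.
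\end{proof}

To compare the syzygies of all modules at once, we put them into a single family.

\begin{lma}\label{family}
For every finite-dimensional algebra $A$ there are a finite-dimensional algebra $R$, with $R/\rad R$ a product of copies of $k$, and a finite-dimensional $R$--$A$-bimodule $B$ that is projective over $R$, such that:
\begin{enumerate}
\item $Y\otimes_RB$ is simple for every simple $R$-module $Y$;
\item every $X\in\mod A$ is isomorphic to $Y\otimes_RB$ for some $Y\in\mod R$.
\end{enumerate}
\end{lma}

\begin{proof}
Let $\ell$ be the Loewy length of $A$, and let $S_1,\dots,S_L$ be a list of the simple modules, repeated $\ell$ times. Identify $S_u$ with the space of row vectors $k^{m_u}$, on which $a\in A$ acts by a matrix $\rho_u(a)$.

Define a quiver with vertices $1,\dots,L$ and vertex idempotents $\varepsilon_u$ as follows. For $u<v$ and each $a$ in a fixed basis of $A$, take $m_um_v$ arrows from $u$ to $v$, arranged in an $m_u\times m_v$ matrix $x_{uv}(a)$. Extend $x_{uv}$ linearly to $A$, and put $x_{uu}(a)=\rho_u(a)\varepsilon_u$. Let $R$ be the path algebra modulo the entries of the matrices
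\[x_{uw}(1),\qquad x_{uw}(ab)-\sum_{u\le v\le w}x_{uv}(a)x_{vw}(b)\qquad(u<w,\ a,b\in A).\]
The quiver is acyclic and the relations lie in the arrow ideal. So $R$ is finite-dimensional and $R/\rad R\simeq k^L$. The relations say that right multiplication by the block triangular matrices $(x_{uv}(a))$ makes $B=\bigoplus_u(R\varepsilon_u)^{m_u}$ an $R$--$A$-bimodule. The simple $R$-module at $u$ is sent to $S_u$, which gives (a).

Refining the radical filtration of $X$, we get submodules $X=X_1\supset\dots\supset X_{L+1}=0$ with $X_u/X_{u+1}\simeq Y_u\otimes_kS_u$ for some vector spaces $Y_u$. Split this filtration $k$-linearly. Then $A$ acts on $X=\bigoplus_uY_u^{m_u}$ by block triangular matrices with diagonal blocks $\rho_u(a)$. The remaining blocks define an $R$-module structure on $Y=\bigoplus_uY_u$, and $Y\otimes_RB\simeq X$.
\end{proof}

\subsection{Proof of Theorem~\ref{covering}: the positive part}

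The implication (c)$\Rightarrow$(d) is trivial, and (d)$\Rightarrow$(a) is proved in Section~\ref{examples}.

\begin{proof}[Proof of \textup{(a)$\Rightarrow$(b)}]
Let $A$ be a finitely generated $G$-graded algebra, and $V\ne0$ a finite-dimensional rigid $A$-module.

(i) We reduce to the case where $k$ is algebraically closed. Local $k$-indicability depends only on the characteristic. The space $\Ext^1_A(V,V)$ consists of the derivations $A\to\End_k(V)$ modulo the inner ones, and since $A$ is finitely generated, it commutes with field extensions. So $V\otimes_k\bar k$ is rigid. A grading of this module is defined over a finite extension $k'$ of $k$. Then $V\otimes_kk'\simeq V^{[k':k]}$ is a gradable $A$-module, and $V$ is gradable by Lemma~\ref{summand}. From now on, $k=\bar k$.

(ii) We enlarge the algebra as far as possible. Let $\E=\End_k(V)^{\op}$, and let $\rho:A\to\E$ be the action. The group algebra $\E[G]$ is $G$-graded, and acts on $V$ with $G$ acting trivially. Note that a non-zero \emph{homogeneous} element of $\E[G]$ acts non-trivially on $V$. The action of $A$ factors through the graded homomorphism
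\[A\to\E[G],\qquad a\mapsto\rho(a)g\quad(a\in A_g),\]
and $V$ is rigid over its image $\bar A$.

Consider the finitely generated graded subalgebras $B\subset\E[G]$ that contain $\bar A$ and over which $V$ is rigid, together with decompositions $1=e_1+\dots+e_r$ into non-zero orthogonal idempotents of $B_1=B\cap\E$. Since $r\le\dim V$, we can make a choice with $r$ maximal. It suffices to show that $V$ is gradable over this $B$.

The algebra $B$ is generated by the $e_i$ and finitely many non-zero elements $b$, each lying in some $e_iB_ge_j$. Form a graph on $\{1,\dots,r\}$ with an edge from $i$ to $j$ for each such generator, and choose a spanning forest. There are $t_1,\dots,t_r\in G$ such that the \emph{label} $t_igt_j^{-1}$ equals $1$ for each edge in the forest. Let $H$ be the subgroup generated by the labels of all edges. It is finitely generated, and $t_igt_j^{-1}\in H$ whenever $e_iB_ge_j\ne0$. If $H=1$, we obtain a grading of $V$ by putting $Ve_i$ in degree $t_i$. So suppose that $H\ne1$, and choose a non-zero homomorphism $\chi:H\to k$.

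(iii) We construct new idempotents. The formula
\[\delta(b)=\chi(t_igt_j^{-1})\,b\qquad(0\ne b\in e_iB_ge_j)\]
defines a derivation of $B$. Hence $(v,w)b=(vb,\,wb+v\delta(b))$ makes $V\oplus V$ a self-extension of $V$. It splits, so there is a linear map $\nabla:V\to V$ with
\[\nabla(vb)=\nabla(v)b+v\delta(b)\qquad(v\in V,\ b\in B).\]
For $\lambda\in k$, let $\pi_\lambda\in\E$ be the projection onto the generalized $\lambda$-eigenspace of $\nabla$; almost all $\pi_\lambda$ are zero. Let $0\ne b\in e_iB_ge_j$ and $c=\chi(t_igt_j^{-1})$. Then $(\nabla-\lambda-c)(vb)=((\nabla-\lambda)v)b$, and therefore
\begin{equation}\label{shift}
\pi_\lambda b=b\,\pi_{\lambda+c}.
\end{equation}
This holds in $\E[G]$, since both sides have degree $g$ and act in the same way on $V$. In particular, the $\pi_\lambda$ commute with the $e_i$.

Let $B'\subset\E[G]$ be generated by $B$ and the $\pi_\lambda$. We claim that $V$ is rigid over $B'$. A self-extension of $V$ over $B'$ has a $B$-linear section $s$. Then
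\[s'(v)=\sum_{\lambda\in k}s(v\pi_\lambda)\pi_\lambda\]
is again a section, and it commutes with every $\pi_\lambda$. For $b$ and $c$ as above, \eqref{shift} gives
\[s'(vb)=\sum_\lambda s(v\pi_{\lambda-c})\,b\,\pi_\lambda=\sum_\lambda s(v\pi_{\lambda-c})\pi_{\lambda-c}\,b=s'(v)b.\]
Thus $s'$ is $B'$-linear, which proves the claim.

(iv) The $e_i\pi_\lambda$ are orthogonal idempotents of $B'_1$ with sum $1$. By the maximality of $r$, the map $\nabla$ has a single eigenvalue $\lambda_i$ on each $Ve_i$. Every generator acts non-trivially on $V$, so \eqref{shift} shows that $\lambda_j-\lambda_i=\chi(h)$ for each edge from $i$ to $j$ with label $h$. Applying this to the edges of the forest, we see that $\lambda_i$ is constant on each connected component of the graph. Applying it to the other edges, we see that $\chi$ vanishes on all labels. This contradicts $\chi\ne0$.
\end{proof}

\begin{proof}[Proof of \textup{(b)$\Rightarrow$(c)}]
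By Lemma~\ref{reduction}, we may assume $d\ge2$, and it is enough to show that each rigid $V\in\mod(\C/G)$ is in the essential image of $F_*$. View $V$ as a module over the graded algebra $B$ of \eqref{gradedalg}. Factor out the homogeneous ideal generated by the identity morphisms of those $x\in S$ with $V(x)=0$. The quotient is a finite-dimensional $G$-graded algebra over which $V$ is still rigid. By (b), the module $V$ is gradable.
\end{proof}

\subsection{Proof of Theorem~\ref{period} and Corollary~\ref{finitelymany}}

Let $A$ be self-injective, and let $\nu_A$ be the Nakayama functor of $\mod A$. We first recall the argument of Erdmann and Holm \cite{EH}, which works over any field.

\begin{lma}\label{EHlemma}
If $M$ is a $d$-cluster-tilting $A$-module, then $\nu_A\Omega^{d+1}$ permutes the isomorphism classes of non-projective indecomposable summands of $M$, and the sequence $\dim\Omega^n(A/\rad A)$ is bounded.
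\end{lma}

\begin{proof}
As $\nu_A\Omega$ is a Serre functor of $\stmod A$, we have $\Ext^i(M,\nu_A\Omega^{d+1}M)\simeq D\Ext^{d-i}(M,M)=0$ for $0<i<d$. This proves the first assertion. Since $\nu_A$ preserves lengths, the modules $\Omega^{j(d+1)}M$ have bounded dimension, and hence so do all $\Omega^nM$. The modules with syzygies of bounded dimension are closed under summands and cokernels of monomorphisms. Now apply Proposition~\ref{known}(f).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{period}]
The assertion about $d$-representation-finite algebras is Lemma~\ref{EHlemma}. Take $R$ and $B$ from Lemma~\ref{family}. Let $Q_\bullet\to B$ be a minimal projective resolution over $R^{\op}\otimes_kA$, with syzygies $B_n$. It splits as a complex of left $R$-modules. Hence each $B_n$ is $R$-projective, and $Y\otimes_RQ_\bullet$ is a projective resolution of $Y\otimes_RB$ for every $Y\in\mod R$. Consequently,
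\begin{equation}\label{syzygy}
Y\otimes_RB_n\simeq\Omega^n(Y\otimes_RB)\oplus(\text{a projective module}).
\end{equation}
Because $R/\rad R$ is a product of copies of $k$, the radical of $R^{\op}\otimes A$ is $\rad R\otimes A+R\otimes\rad A$. So for simple $Y$ the resolution $Y\otimes_RQ_\bullet$ is minimal, and $Y\otimes_RB_n$ is the $n$th syzygy of a simple $A$-module. Its dimension is the multiplicity in $B_n$ of the indecomposable projective left $R$-module corresponding to $Y$. By our assumption, there is therefore a projective left $R$-module $P$ such that $B_n\simeq P$ as left $R$-modules for infinitely many $n$.

Let a subscript $K$ denote extension of scalars to $K=\bar k$. Each of these $B_n$ defines a point of the affine variety of algebra homomorphisms $A_K^{\op}\to\End_{R_K}(P_K)$. This variety has finitely many irreducible components. So one component $Z$ contains the points of $B_n$ and $B_m$ for some $n<m$. Put $N=m-n$.

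Now let $X$ be rigid, and write $X\simeq Y\otimes_RB$. Tensoring with $Y_K$ gives a morphism $\mu$ from $Z$ to the variety of $A_K$-module structures on $(Y\otimes_RP)_K$. By \eqref{syzygy} and self-injectivity, the modules $(Y\otimes_RB_n)_K$ and $(Y\otimes_RB_m)_K$ are rigid. Their orbits are thus open, by Voigt's lemma (see \cite{gabriel1}). The preimages of the two orbits under $\mu$ are non-empty open subsets of the irreducible variety $Z$, so they meet. Hence the two modules are isomorphic. The Noether--Deuring theorem gives $Y\otimes_RB_n\simeq Y\otimes_RB_m$. By \eqref{syzygy}, we have $\Omega^nX\simeq\Omega^mX$ in $\stmod A$, and so $\Omega^NX\simeq X$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{finitelymany}]
Let $M$ be a $d$-cluster-tilting module, with $d\ge2$. Since $A\oplus DA\in\add M$, the condition $\Ext^i_A(DA,A)\ne0$ with $i>0$ forces $d\le i$.

Let $A$ be self-injective. As $A$ is not semisimple, $M$ has a non-projective indecomposable summand $X$, and $X$ is rigid. Then $\Ext^N(X,X)\simeq\sthom(X,X)\ne0$, so $d\le N$. The number $N$ does not depend on $d$.

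If $A$ is symmetric, then both $\Omega^{d+1}$ and $\Omega^N$ permute the non-projective indecomposable summands of $M$. Hence so does $\Omega^g$, for $g=\gcd(d+1,N)$. From $\Ext^g(X,\Omega^gX)\ne0$ we get $g\ge d$. As $g$ divides $d+1$ and $d\ge2$, this means that $g=d+1$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

By \cite[Lemma~3.4]{DI}, $\hL/\phi$ is a finite-dimensional algebra, and it is self-injective. By Proposition~\ref{known}(d), a $d$-cluster-tilting subcategory of $\mod(\hL/\phi)$ is locally bounded exactly when it has an additive generator. Moreover, a $d$-cluster-tilting subcategory of $\mod\hL$ is locally bounded exactly when its image in $\stmod\hL$ is. Since $\Z$ is locally $k$-indicable for every $k$, part (a) follows from Theorem~\ref{covering}(a)$\Rightarrow$(c) and Proposition~\ref{known}(b).

In view of (a) and Happel's equivalence, it remains to prove the following: if $\mod\hL$ has a locally bounded $\phi$-equivariant $d$-cluster-tilting subcategory $\U$, then each block of $\L$ has finite global dimension and is twisted fractionally Calabi--Yau.

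We may replace $\phi$ by a positive power. Thus we can assume that $\phi$ preserves the blocks, and then that $\L$ is ring-indecomposable. By \cite[Remark~3.3]{DI}, we can further assume that $\phi x\simeq\widehat\nu^sx$ for all $x\in\ind\hL$, where $s$ is a fixed integer with $|s|\ge2$. An indecomposable projective $\L$-module $P$ is the largest quotient of its projective cover over $\hL$ that is concentrated in degree zero. Hence $\phi_*^jP\simeq\widehat\nu_*^{sj}P$ for all $j$. The $\hL$-module $\Omega\L=D\L$ is concentrated in degree one, so $F_*\L$ is rigid by Proposition~\ref{known}(a).

Let $\mathcal X$ consist of the non-projective indecomposables of $\U$ and the indecomposable summands of $\L$. There is an $N\ge1$ with $\Omega^NF_*X\simeq F_*X$ for all $X\in\mathcal X$. For $d\ge2$, this follows from (a) and Theorem~\ref{period}. For $d=1$, it holds because $\hL/\phi$ is representation-finite. By Proposition~\ref{known}(b), there are integers $j(X)$ with
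\[\Omega^NX\simeq\phi_*^{j(X)}X\qquad(X\in\mathcal X).\]

We claim that the function $j$ is constant. Suppose that $\sthom(X,Y[n])\ne0$ for some $X,Y\in\mathcal X$ and $n\in\Z$. Applying $\Omega^{Nq}$, we find that $\sthom(X,\phi_*^{q(j(Y)-j(X))}Y[n])\ne0$ for all $q\ge0$. Since supports are finite and $\phi$ is admissible, this forces $j(X)=j(Y)$. So the thick subcategories of $\stmod\hL$ generated by the fibres of $j$ are mutually orthogonal. Together they generate $\stmod\hL$, by Proposition~\ref{known}(f), and therefore $\stmod\hL$ is their direct sum. Each simple module lies in one summand, and two simple modules with a non-split extension lie in the same one. As $\hL$ is connected, there is only one summand. This proves the claim.

The constant value $j$ is non-zero, because $\Ext^N_{\hL}(\L,\L)=0$ by \eqref{convex}, while $\L\ne0$ in $\stmod\hL$. Thus, for $X,Y\in\mathcal X$ and $1\le r\le N$,
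\[\Ext^{Nq+r}_{\hL}(X,Y)\simeq\Ext^r_{\hL}(\phi_*^{qj}X,Y)=0\qquad\text{for }q\gg0.\]
By Proposition~\ref{known}(f), it follows that $\Ext^n_{\hL}(X,Y)=0$ for $n\gg0$, for any fixed $X,Y\in\mod\hL$. Taking $X=Y=\L/\rad\L$ and using \eqref{convex}, we get $\gldim\L<\infty$. Finally, the isomorphism $\Omega^N\L\simeq\widehat\nu_*^{sj}\L$ becomes $\nu^{sj}\L\simeq\L[-N-sj]$ in $\dml$, with $sj\ne0$. So $\L$ is twisted fractionally Calabi--Yau. \qed

\section{Examples: failure of the covering property}\label{examples}

In this section we prove Theorem~\ref{covering}(d)$\Rightarrow$(a). Let $G$ be a torsion-free group with a finitely generated subgroup $H\ne1$ such that $\Hom(H,k)=0$, and let $d\ge4$. We construct a locally bounded $d$-cluster-tilting subcategory that does not lift to a $G$-covering.

\subsection{A spherical module that is not gradable}

The following is a classical handlebody construction.

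\begin{lma}\label{manifold}
There are a closed connected oriented $3$-manifold $Y$ with $H_*(Y;k)\simeq H_*(S^3;k)$ and a homomorphism $\theta:\pi_1(Y)\to G$ with image $H$.
\end{lma}

\begin{proof}
Choose generators $x_1,\dots,x_m$ of $H$. Since $\Hom(H,k)=0$, the exponent sum vectors of the relations among them span $k^m$. Choose relations $r_1,\dots,r_m$ whose vectors form a basis. Attach $m$ orientable $1$-handles to a $4$-ball, and then $m$ $2$-handles along disjoint circles representing the $r_i$. The resulting oriented $4$-manifold $W$ has the $k$-homology of a point, and its fundamental group $\langle x_1,\dots,x_m\mid r_1,\dots,r_m\rangle$ maps onto $H$. By Lefschetz duality, $Y=\partial W$ has the $k$-homology of $S^3$. The dual decomposition builds $W$ from a collar of $Y$ with handles of index at least two, so $\pi_1(Y)\to\pi_1(W)$ is surjective.
\end{proof}

Triangulate $Y$, and let $\L$ be the incidence algebra of the poset of non-empty simplices. It has a basis of elements $[\sigma,\tau]$ for $\sigma\subset\tau$, with $[\sigma,\tau][\tau,\rho]=[\sigma,\rho]$, and idempotents $e_\sigma=[\sigma,\sigma]$. Its quiver has no paths of length greater than three, so $\gldim\L\le3$.

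Join a base point to the barycentre of each simplex by a path. Then the segment from the barycentre of $\sigma$ to that of $\tau$ determines an element of $\pi_1(Y)$, and we let $\deg[\sigma,\tau]$ be its image under $\theta$. This makes $\L$ a $G$-graded algebra, because a chain $\sigma\subset\tau\subset\rho$ spans a simplex of the barycentric subdivision. Let $E$ be the constant module: $Ee_\sigma=k$ for all $\sigma$, and each $[\sigma,\tau]$ acts as the identity.

\begin{lma}\label{spherical}
\begin{enumerate}
\item $\Ext^i_\L(E,E)$ is $k$ for $i=0,3$, and zero otherwise.
\item $\nu E\simeq E[3]$ in $\dml$.
\item $E$ is not gradable.
\end{enumerate}
\end{lma}

\begin{proof}
Orient the simplices, and put $Q_i=\bigoplus_{\dim\sigma=i}e_\sigma\L$, with the differential given by the simplicial boundary. Then $Q_\bullet e_\tau$ is the chain complex of the simplex $\tau$, so $Q_\bullet$ is a projective resolution of $E$. The complex $\Hom_\L(Q_\bullet,E)$ is the simplicial cochain complex of $Y$. This gives (a).

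We have $\nu Q_i=\bigoplus_{\dim\sigma=i}D(\L e_\sigma)$. Hence $(\nu Q_\bullet)e_\tau$ has a basis indexed by the simplices containing $\tau$. It is the relative chain complex $C_\bullet(Y,Y_\tau;k)$, where $Y_\tau$ is the subcomplex of simplices not containing $\tau$, and $[\tau,\tau']$ acts by the natural projection. Its homology is the local homology of $Y$ at an interior point of $\tau$. This is one-dimensional, concentrated in degree three, and generated by the image of the fundamental class. These generators are compatible with the projections, which gives (b).

If $E$ were graded, each $Ee_\sigma$ would be homogeneous of some degree $t_\sigma$, and we would have $\deg[\sigma,\tau]=t_\sigma^{-1}t_\tau$. Then $\theta$ would be trivial on every edge loop of the barycentric subdivision, contrary to $H\ne1$.
\end{proof}

\subsection{A $d$-cluster-tilting subcategory that does not lift}

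We use two known results. The first is due to Seidel and Thomas \cite[Proposition~2.10]{ST}: for an object $E$ satisfying Lemma~\ref{spherical}(a) and (b), there is a triangle autoequivalence $\Phi$ of $\dml$ with triangles
\[\mathbb R\!\Hom_\L(E,X)\otimes_kE\to X\to\Phi(X)\to\mathbb R\!\Hom_\L(E,X)\otimes_kE[1].\]
The second is due to Iyama \cite{iyama11}, see \cite[Proposition~2.5]{DI} and the paragraph preceding it: if $\gldim\L<d$ and $T$ is a tilting complex with $\gldim\End(T)\le d$, then
\[\U_d(T)=\add\{(\nu[-d])^i(T)\mid i\in\Z\}\]
is a locally bounded $d$-cluster-tilting subcategory of $\dml$.

\begin{proof}[Proof of Theorem~\ref{covering}\textup{(d)$\Rightarrow$(a)}]
Put $T=\Phi(\L)$. This is a tilting complex with endomorphism algebra $\L$. By Serre duality, $\mathbb R\!\Hom_\L(E,\L)\simeq(DE)[-3]$. So there is a triangle $E^n[-3]\to\L\to T\to E^n[-2]$, with $n=\dim E$, and
\begin{equation}\label{cohomology}
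H^2(T)\simeq E^n.
\end{equation}
Since $\gldim\L\le3<d$, the subcategory $\U_d(T)$ is locally bounded and $d$-cluster-tilting. By Proposition~\ref{known}(d), so is its preimage $\V$ under $\mod\hL\to\stmod\hL\simeq\dml$.

The grading $(D\L)_g=D(\L_{g^{-1}})$ makes $T(\L)$ a $(G\times\Z)$-graded algebra. Let $\C=\proj^{G\times\Z}T(\L)$, with $G$ acting by degree shift. This category is locally bounded and the action is admissible. We have $\C/G\simeq\hL$, and $F_*$ forgets the $G$-grading.

Suppose that $\V$ lies in the essential image of $F_*$. Then $T$ is represented by a $G$-graded $\hL$-module $M$, and
\[H^2(T)\simeq\Hom_{\dml}(\L,T[2])\simeq\Ext^2_{\hL}(\L,M)\]
as modules over $\End_{\hL}(\L)=\L$. Compute the right-hand side with a $G$-graded projective resolution of the $\hL$-module $\L$. Left multiplication by an element of $\L_g$ lifts to a chain map of degree $g$, so the result is a $G$-graded $\L$-module. By \eqref{cohomology} and Lemma~\ref{summand}, the module $E$ is gradable. This contradicts Lemma~\ref{spherical}(c). Hence $G$ does not have the $d$-covering property over $k$.
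\end{proof}

\begin{ex}
The Hantzsche--Wendt group $G$ is a torsion-free extension of $(\Z/2\Z)^2$ by $\Z^3$, with abelianization $(\Z/4\Z)^2$. If $\operatorname{char}k\ne2$, then $\Hom(G,k)=0$, and the $d$-covering property fails for every $d\ge4$. Thus Theorem~\ref{DIthm}(b) does not extend even to torsion-free groups that are virtually free abelian. On the other hand, a non-trivial subgroup of $G$ either lies in $\Z^3$ or has a non-trivial image in $(\Z/2\Z)^2$. In both cases it maps onto $\Z/2\Z$. So in characteristic two, $G$ has the $d$-covering property for every $d$.

For $k$ algebraically closed of characteristic different from two and $H=G$, the module $E$ is rigid, hence has an open orbit, but is not a push-down. This gives a negative answer to \cite[Question~1.1]{PPW}.
\end{ex}

\section{Open problems}\label{open}

The one remaining finiteness hypothesis in Theorem~\ref{main} is local boundedness. For $d=1$ it cannot be omitted, as the Kronecker algebra shows. For $d\ge2$ we have neither a proof that it is automatic nor a counterexample.

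\begin{question}
Let $d\ge2$. Is every $\phi$-equivariant $d$-cluster-tilting subcategory of $\dml$ locally bounded?
\end{question}

This is closely related to Iyama's question whether, for $d\ge2$, every $d$-cluster-tilting subcategory of the module category of a finite-dimensional algebra has an additive generator.

Lemma~\ref{reduction} gives the $1$-covering property for all torsion-free groups, and Theorem~\ref{covering} decides the $d$-covering property for each $d\ge4$. For $d=2,3$ we have shown only that local $k$-indicability is sufficient. Also, the orbit categories in Section~\ref{examples} have infinitely many indecomposable objects.

\begin{question}
Is local $k$-indicability necessary for the $2$-covering or the $3$-covering property? Can the correspondence fail for a torsion-free group when $\C/G$ is a finite-dimensional algebra?
\end{question}

Finally, Corollary~\ref{finitelymany} leaves \cite[Conjecture~6.2]{DI} open only for non-self-injective algebras $A$ with $\Ext^i_A(DA,A)=0$ for all $i>0$, that is, for counterexamples to Tachikawa's first conjecture. We do not dismiss this case, since a counterexample to his second conjecture and to the Nakayama conjecture has recently been announced \cite{OAI}. A positive answer to the following question would complete the proof.

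\begin{question}
If $A$ is $d$-representation-finite for some $d\ge2$, and $\Ext^i_A(DA,A)=0$ for all $i>0$, must $A$ be self-injective?
\end{question}

\end{document}
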